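\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitionintro}{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fon}{\mathfrak{n}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\fob}{\mathfrak{b}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Hom}{\operatorname{Hom}}
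\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Hilbert-Kunz criterion]
{A Hilbert-Kunz criterion for solid closure in dimension two (arbitrary characteristic)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal in a two-dimensional complete local domain $(R,\fom)$, which need not contain a field. We show that the length of $H^0_\fom(T/IT)$, divided by the rank of $T$, converges as $T$ runs through the finite normal extension domains of $R$. For $\fom$-primary ideals the limit recovers the classical Hilbert-Kunz multiplicity, Brenner's multiplicity in characteristic zero, and the perfectoid Hilbert-Kunz multiplicity. We prove that this limit, together with a condition in codimension one, characterizes the solid closure of an arbitrary ideal. In mixed characteristic and dimension at least four, no multiplicity with two basic properties can characterize solid closure.
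\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fom)$ be a complete local domain of dimension $d$ and let $I$ be an $\fom$-primary ideal. If $R$ has characteristic $p>0$, then the Hilbert-Kunz multiplicity
$$e_{HK}(I)=\lim_{q=p^e\to\infty}\ell(R/I^{[q]})/q^d$$
exists \cite{monsky}. By a theorem of Hochster and Huneke \cite[Theorem 8.17]{hh}, an element $f$ lies in the tight closure of $I$ exactly when $e_{HK}(I)=e_{HK}((I,f))$.

Hochster's solid closure \cite{solid} extends tight closure to all characteristics. An $R$-algebra $A$ is \emph{solid} if $\Hom_R(A,R)\neq0$, and $f$ lies in the solid closure $I^\star$ if $f\in IA$ for some solid algebra $A$. So one side of the criterion makes sense in general, while the other side depends on the Frobenius.

Brenner \cite{brenner} supplied the missing side for homogeneous $R_+$-primary ideals $I=(f_1,\ldots,f_n)$ in two-dimensional normal standard-graded domains over an algebraically closed field of characteristic zero. Let $h$ be the degree of the curve $\Proj R$, let $d_i=\deg f_i$, and let $-h\nu_1,\ldots,-h\nu_{n-1}$ be the Harder-Narasimhan slopes of $\Syz(f_1,\ldots,f_n)(0)$, repeated according to rank. He defined
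\begin{equation}\label{slopeformula}
e_{HK}(I)=\frac h2\Big(\sum_{j=1}^{n-1}\nu_j^2-\sum_{i=1}^nd_i^2\Big)
\end{equation}
and proved that this number detects the solid closure on homogeneous elements \cite[Theorem 3.3]{brenner}. In the same graded setting, Trivedi \cite{trivedi} identified \eqref{slopeformula} with the limit of the multiplicities of the reductions modulo $p$, and Brenner and St\"abler \cite{bs} identified solid closure with graded dagger closure.

Without a grading, Langer \cite{langer} has developed a Riemann-Roch theory for reflexive modules on normal surface singularities over algebraically closed fields. In mixed characteristic, Cai, Lee, Ma, Schwede and Tucker \cite{clmst} introduced a perfectoid Hilbert-Kunz multiplicity for rings with perfect residue field and showed that it detects the extended plus closure. Dai and Yang \cite{dy} proved that it does not depend on the choice of parameters.

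The purpose of this paper is to prove the criterion for solid closure for all ideals in all two-dimensional complete local domains, in particular in mixed characteristic. We obtain the multiplicity from ordinary lengths, by one formula for all characteristics. Let $R^+$ be the integral closure of $R$ in an algebraic closure of its fraction field. Let $\cT$ be the directed set of normal rings $T$ with $R\subseteq T\subseteq R^+$ which are finite over $R$, and write $[T:R]$ for the rank.

\begin{theoremintro}\label{introlimit}
Let $R$ be a two-dimensional complete local domain and $M$ a finitely generated $R$-module. Then the limit
$$\ell^+(M)=\lim_{T\in\cT}\frac{\ell_R(H^0_\fom(M\otimes_RT))}{[T:R]}$$
exists as a real number.
\end{theoremintro}

\begin{definitionintro}
The Hilbert-Kunz multiplicity of an ideal $I$ in such a ring is $e_{HK}(I)=\ell^+(R/I)$. For an $\fom$-primary ideal this means
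$$e_{HK}(I)=\lim_{T\in\cT}\frac{\ell_R(T/IT)}{[T:R]}\,.$$
\end{definitionintro}

The use of $H^0_\fom$ for arbitrary ideals follows Epstein and Yao \cite{ey}. For $\fom$-primary ideals we show in Section \ref{comparison} that this number agrees with the classical multiplicity, with \eqref{slopeformula}, and with the perfectoid multiplicity, whenever one of these is defined. Our main result therefore contains Brenner's theorem (see Theorem \ref{criterion}, which also treats submodules).

\begin{theoremintro}\label{introcriterion}
Let $R$ be a two-dimensional complete local domain of any characteristic, with normalization $\bar R$. Let $I$ be an ideal and $f\in R$. Then $f\in I^\star$ if and only if $f\in I\bar R_\fop$ for every prime $\fop\subset\bar R$ of height one and $e_{HK}(I)=e_{HK}((I,f))$.
\end{theoremintro}

For $\fom$-primary ideals the first condition is automatic, and the criterion extends to all formally equidimensional Noetherian local rings of dimension two (Corollary \ref{general}).

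Both theorems rest on the fact that a reflexive module becomes nearly free over large rings $T\in\cT$ (Theorem \ref{nearlyfree}). Its proof adapts the method of the absolute Siegel lemma of Roy and Thunder \cite{rt}. It uses no resolution of singularities, no Frobenius and no perfectoid rings.

One would like to remove the hypothesis on the dimension as well. Roberts \cite{roberts} showed that $x^2y^2z^2\in(x^3,y^3,z^3)^\star$ in a power series ring in three variables over a field of characteristic zero. Hence a multiplicity detecting solid closure cannot in general be the colength on regular rings. In mixed characteristic, giving up this normalization does not help (see Theorem \ref{obstruction} for the precise statement).

\begin{theoremintro}\label{introobstruction}
In mixed characteristic and dimension $d\geq4$, solid closure is not detected by any multiplicity which scales by the degree under finite extensions and changes by a bounded amount along inclusions of colength one in regular rings.
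\end{theoremintro}

We do not know whether Theorem \ref{introobstruction} also holds for $d=3$.

\section{The determinant ideal of a reflexive module}

Until Section \ref{higher}, unless stated otherwise, $(R,\fom)$ is a two-dimensional complete local domain and $\bar K$ is the fraction field of $R^+$. We fix a complete regular local subring $(P,\fon)$ with the same residue field, over which $R$ is finite. The symbols $\ell$ and $\rk$ denote length and rank \emph{over $R$}.

Each $T\in\cT$ is a complete local Cohen-Macaulay domain. We write $Q(T)$ for its fraction field and $U$ for its punctured spectrum. Reflexive $T$-modules are assumed to be finitely generated. They are the maximal Cohen-Macaulay modules, they are locally free on $U$, and they are the intersections of their localizations at the primes of height one. For reflexive $S$ and $W$ we put
$$S_W=(S\otimes_TW)^{\vee\vee}=\Gamma(U,S\otimes_TW).$$
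This applies in particular to $W=T'$ for $T\subseteq T'\in\cT$. If $S$ is the kernel of a matrix $T^b\to T^a$, then $S_W$ is the kernel of $W^b\to W^a$.

For an ideal $J\subseteq T$ of finite colength, let $\mult(J)$ be its Hilbert-Samuel multiplicity, computed with lengths over $R$ and divided by $[T:R]$. It is $0$ for the unit ideal. We have $\mult(JT')=\mult(J)$ and $\ell(T/J)\leq[T:R]\mult(J)$. For parameters $x,y$ and a reflexive module $W$ we have $\ell(W/(x,y)W)=\rk(W)\mult(x,y)$.

\begin{definition}
Let $S$ be a reflexive module of rank $r\geq1$ over $T$. The \emph{determinant ideal} $\fob(S)\subseteq T$ is generated by the elements $\psi(s_1,\ldots,s_r)$, where $s_i\in S$ and $\psi:S^r\to T$ is an alternating multilinear form.
\end{definition}

This ideal has finite colength, since $S$ is locally free on $U$, and $\fob(S)\subseteq\fob(S_{T'})$. Cramer's rule reads
\begin{equation}\label{cramer}
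\psi(s_1,\ldots,s_r)\,s=\sum_{i=1}^r\psi(s_1,\ldots,s_{i-1},s,s_{i+1},\ldots,s_r)\,s_i .
\end{equation}

We want to show that $\mult(\fob(S_{T'}))$ tends to $0$. Let $\Omega$ be the set of valuations of $\bar K$ extending the $\fon$-adic order of $P$. They take rational values and are nonnegative on $R^+$. For an ideal $J$ we write $w(J)$ for the infimum of $w$ on $J$.

\begin{lemma}\label{small}
For $T_0\subseteq T\in\cT$ let $J_T\subseteq T$ be ideals of finite colength which increase with $T$. If $\inf_Tw(J_T)=0$ for every $w\in\Omega$, then $\lim_T\mult(J_T)=0$.
\end{lemma}
\proof
Choose $N\geq1$ with $\fon^N\subseteq J_{T_0}$, and let $\eps>0$. The set $\Omega$ is an inverse limit of finite sets, hence compact, and for $\delta\in R^+$ the condition $w(\delta)<\eps$ is open. So there are $T$ and $\delta_1,\ldots,\delta_k\in J_T$ such that $\min_iw(\delta_i)<\eps$ for all $w\in\Omega$.

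We make the base change from $P$ to $P(t)=P[t]_{\fon P[t]}$, which preserves lengths, and put $\delta=\sum_i\delta_it^i$. The norm of $\delta$ is a product of $[T:P]$ conjugates. As $\Omega$ is stable under conjugation, Gauss's lemma shows that this norm has order less than $\eps[T:P]$. It has the same order in the discrete valuation ring $P(t)/(z)$, for a general element $z$ of order one.

Since $T$ is free over $P$, this order is the colength of $(z,\delta)$ in $T\otimes_PP(t)$. The extension of $J_T$ contains $(z^N,\delta)$, so $\mult(J_T)\leq N\eps[R:P]$. The same bound holds for all larger $T$.
\qed

\medskip
The next lemma is a form of the classical annihilation property of the Noether different.

\begin{lemma}\label{different}
For each $T\in\cT$ there exists $0\neq c\in T$ such that $c^r\in\fob(S)$ for every $r$ and every reflexive $T$-module $S$ of rank $r$.
\end{lemma}
\proof
There is a regular local subring $P'$ over which $T$ is finite and generically separable. If $Q(T)$ has characteristic zero we take $P'=P$. Otherwise this is the Cohen-Gabber theorem \cite{ks}. Let $e_i$ be a basis of $T$ over $P'$, let $e_i^*$ be the dual basis for the trace form, and choose $0\neq c\in P'$ with $ce_i^*\in T$ for all $i$.

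The element $\sum_ie_i^*\otimes e_i$ is the separability idempotent of the field extension. Hence
$$S\longrightarrow T\otimes_{P'}S,\qquad s\longmapsto\sum_ice_i^*\otimes e_is,$$
is $T$-linear, and its composition with the multiplication map is $c\cdot\mathrm{id}_S$. As $S$ is free over $P'$, this factors $c\cdot\mathrm{id}_S$ through a free $T$-module. The Cauchy-Binet formula now expresses $c^r$ as a sum of determinants $\det(\varphi_i(s_j))$ with $\varphi_i\in S^\vee$ and $s_j\in S$. These lie in $\fob(S)$.
\qed

\medskip
Fix $w\in\Omega$, with valuation ring $O\subset\bar K$. A \emph{normed module} is a reflexive module $S$ over some $T\in\cT$ together with a lattice $\Lambda$ in $V=S\otimes_T\bar K$, that is, the $O$-span of a basis. We identify $S$ with $S_{T'}$ and put $S^+=\bigcup_{T'}S_{T'}\subset V$. For $v\in V$ let $w_\Lambda(v)$ be the minimum of $w$ on the coordinates of $v$ in a basis of $\Lambda$. Since $S$ embeds in a free module of the same rank, $w_\Lambda$ is bounded below on $S^+$.

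Duals, tensor products, and symmetric and exterior powers of normed modules are again normed modules, if we take reflexive hulls. A subspace $V'\subseteq V$ is defined over some $Q(T')$. Then $S_{T'}\cap V'$ is a direct summand of $S_{T'}$ at each prime of height one, and $\Lambda\cap V'$ is a direct summand of $\Lambda$. Thus $V'$ and $V/V'$ become normed modules, and $\det V=\det V'\otimes\det(V/V')$ as normed modules.

For a normed module of rank one we set
$$\deg V=\sup\{-w_\Lambda(s):\ 0\neq s\in S^+\},$$
and in general $\deg V=\deg(\det V)$.

\begin{lemma}\label{additive}
For normed modules $L,L'$ of rank one we have $\deg L^\vee=-\deg L$ and $\deg(L\otimes L')=\deg L+\deg L'$. Consequently $\deg V=\deg V'+\deg(V/V')$.
\end{lemma}
\proof
Multiplying sections gives $\deg(L\otimes L')\geq\deg L+\deg L'$. The trivial module has degree $0$, so $\deg L+\deg L^\vee\leq0$.

Let $L$ be defined over $T$ and take $c$ from Lemma \ref{different}. For each $n$ there are sections $s$ of $L^{\otimes n}$ and $\varphi$ of its dual with $w(\varphi(s))\leq w(c)$. Over $\bar K$ write $s=u^{\otimes n}$ and $\varphi=\tau^{\otimes n}$. Checking at the primes of height one of a larger ring in $\cT$ shows that $u$ and $\tau$ are sections of $L$ and $L^\vee$ over that ring. Hence
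$$\deg L+\deg L^\vee\geq-w(\tau(u))\geq-w(c)/n .$$
This proves the first claim. The second follows from the further inequality $\deg L\geq\deg(L\otimes L')+\deg L'^\vee$.
\qed

\begin{lemma}\label{siegel}
Let $V$ be a normed module of rank $r$ and let $\eps>0$. Then $V$ contains a line of degree greater than $\deg(V)/r-\eps$.
\end{lemma}
\proof
Let $S$ be the underlying module over $T$ and take $c$ from Lemma \ref{different}. There are $s_i\in S$ and $\psi\in(\det S)^\vee$ with $w(\psi(s_1,\ldots,s_r))\leq rw(c)$. By Lemma \ref{additive} we have $w_\Lambda(\psi)\geq\deg V$, so that $\deg V+\sum_iw_\Lambda(s_i)\leq rw(c)$. Thus some nonzero $s\in S$ satisfies
\begin{equation}\label{minkowski}
-w_\Lambda(s)\geq\deg(V)/r-w(c).
\end{equation}
The constant $w(c)$ is the same for all normed modules defined over $T$.

Suppose that $r=2$. The normed module $\Sym^nV$ has rank $n+1$ and degree $\binom{n+1}2\deg V$. By \eqref{minkowski} it contains a line $\bar KF$ of degree at least $\frac n2\deg V-w(c)$. The binary form $F$ splits into linear factors, which span lines $L_1,\ldots,L_n\subset V$. Gauss's lemma, applied over $O$ and at each prime of height one, shows that $L_1\otimes\cdots\otimes L_n\to\bar KF$ is an isomorphism of normed modules. So some $L_i$ has degree at least $\frac12\deg V-w(c)/n$. Taking $n$ large settles this case.

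For general $r$ consider complete flags $0=V_0\subset V_1\subset\ldots\subset V_r=V$. The sum $\sum_k\deg V_k$ is bounded above, because $\det V_k$ is a line in $\bigwedge^kV$. Choose a flag for which this sum is within $\eta>0$ of its supremum, and put $a_k=\deg(V_k/V_{k-1})$.

By the case of rank two, $V_{k+1}/V_{k-1}$ contains a line of degree greater than $(a_k+a_{k+1})/2-\eta$. Replacing $V_k$ by the preimage of this line raises the sum by at most $\eta$. Hence $a_{k+1}<a_k+4\eta$ for all $k$. It follows that $\deg V=\sum_ka_k<ra_1+2r^2\eta$, so $V_1$ is the required line when $\eta$ is small.
\qed

\begin{theorem}\label{nearlyfree}
Let $S$ be a nonzero reflexive module over $T_0\in\cT$. Then
$$\inf_Tw(\fob(S_T))=0\ \text{ for all }w\in\Omega,\qquad\text{and}\qquad\lim_T\mult(\fob(S_T))=0 .$$
\end{theorem}
\proof
Fix $w$ and $\eps>0$, and let $r$ be the rank of $S$ over $T_0$. Let $\psi_0$ be a nonzero alternating $r$-form on $S$. Choose $s_1,\ldots,s_r\in S^+$ such that $w(\psi_0(s_1,\ldots,s_r))$ is within $\eps$ of its infimum, and let $\Lambda$ be the lattice which they span.

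By \eqref{cramer}, every $s\in S^+$ satisfies $w_\Lambda(s)\geq-\eps$. So all lines have degree at most $\eps$, and Lemma \ref{siegel} gives $\deg V\leq r\eps$. By Lemma \ref{additive}, $(\det V)^\vee$ has degree at least $-r\eps$. Therefore there is an alternating form $\psi$ on some $S_T$ with
$$w(\psi(s_1,\ldots,s_r))=w_\Lambda(\psi)\leq(r+1)\eps .$$
This proves the first statement. The second follows from Lemma \ref{small}.
\qed

\section{The Hilbert-Kunz multiplicity as a limit over finite extensions}

We now turn the determinant ideal into an error term for lengths. The first step uses Rees's reductions of modules \cite{rees}. A similar length estimate for Frobenius pull-backs appears in \cite[Section 1]{langer}.

\begin{lemma}\label{reduction}
Let $S$ be a reflexive module of rank $r\geq1$ over $T\in\cT$. After replacing $T$ by a finite \'etale extension in $\cT$, which is unnecessary if the residue field is infinite, there are $s_0,\ldots,s_r\in S$ with the following properties.
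\begin{enumerate}
\item They generate $S$ on $U$.
\item The ideal $\fob'$ generated by all $\psi(s_0,\ldots,\widehat{s_i},\ldots,s_r)$ is the unit ideal or contains parameters $\delta_1,\delta_2$ with $\mult(\delta_1,\delta_2)=\mult(\fob(S))$.
\item For every reflexive $T$-module $W$, the cokernel of $W^{r+1}\to S_W$ has length at most $r\rk(W)\mult(\fob(S))$.
\end{enumerate}
\end{lemma}
\proof
The $T$-subalgebra of $\Sym(S\otimes Q(T))$ generated by $S$ is a domain of dimension $r+2$, so its closed fiber has dimension at most $r+1$. By Noether normalization and Nakayama's lemma, it is integral over $T[s_0,\ldots,s_r]$ for general $s_i\in S$. This general choice, and the one below, can be made over a finite extension of the residue field, which we lift to an \'etale extension of $T$.

Let $O'$ be a valuation ring of $Q(T)$ containing $T$. The $s_i$ span a free $O'$-module $E$ of rank $r$. Since $\Sym E$ is integrally closed, we get $S\subseteq E$. Taking $O'=T_\fop$ for $\fop$ of height one gives (i). For arbitrary $O'$ we get $\fob'O'=\fob(S)O'$, so the two ideals have the same integral closure. Two general elements of $\fob'$ give (ii).

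By \eqref{cramer} the ideal $\fob'$ annihilates the cokernel in (iii). This cokernel is therefore zero or a quotient of $S_W/(\delta_1,\delta_2)S_W$, which has length $r\rk(W)\mult(\fob(S))$.
\qed

\medskip
For a bounded complex with homology of finite length, let $\chi$ denote the alternating sum of the lengths. The following fact is known (compare \cite{foxby}), and we include the argument.

\begin{lemma}\label{euler}
Let $G$ be a bounded complex of finite free $T$-modules which is exact on $U$. Then $\chi(G\otimes W)=\rk(W)\chi(G)/[T:R]$ for every finitely generated $T$-module $W$.
\end{lemma}
\proof
Both sides are additive in $W$, so it suffices to show that $\chi(G\otimes T/\fop)=0$ for primes $\fop\neq0$. For the maximal ideal this holds because the alternating sum of the ranks of $G$ is zero.

If $\fop$ has height one, we may therefore replace $T/\fop$ by its normalization $D$, which is a discrete valuation ring. Fix bases in $G$. Then $\chi(G\otimes D)$ is a multiple of the valuation of the determinant of the generically exact complex $G\otimes D$. This determinant is the image of the determinant of $G|_U$, which is an invertible function on $U$ and hence a unit of $T$.
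\qed

\begin{proposition}\label{estimate}
Let $M$ be a $T$-module of finite length. Let $S$ be the kernel of a presentation matrix $T^b\to T^a$, where $r=b-a\geq1$, and suppose that $s_0,\ldots,s_r\in S$ are as in Lemma \ref{reduction}. Then there is a number $\chi_0$ such that
$$\chi_0\leq\frac{\ell(M\otimes_TW)}{\rk W}\leq\chi_0+r\mult(\fob(S))$$
for every nonzero reflexive $T$-module $W$.
\end{proposition}
\proof
The matrix is surjective on $U$, so $\det S\cong T$. The kernel of the map $T^{r+1}\to S$ given by the $s_i$ is then free of rank one. It is spanned by the vector of signed maximal minors, whose entries generate $\fob'$. We obtain a complex
\begin{equation}\label{complex}
G:\qquad0\longrightarrow T\longrightarrow T^{r+1}\longrightarrow T^b\longrightarrow T^a\longrightarrow0
\end{equation}
which is exact on $U$. Put $\chi_0=\chi(G)/[T:R]$.

Since $W=\Gamma(U,W)$ and $\Gamma(U,-)$ is left exact, $H_3(G\otimes W)$ and $H_2(G\otimes W)$ vanish. Moreover $H_1(G\otimes W)$ is the cokernel of $W^{r+1}\to S_W$, and $H_0(G\otimes W)=M\otimes W$. The result follows from Lemma \ref{euler} and Lemma \ref{reduction}(iii).
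\qed

\medskip
Arbitrary modules reduce to modules of finite length. Vraciu \cite{vraciu} used a reduction of this kind for Frobenius powers.

\begin{lemma}\label{finitelength}
Let $M$ be a finitely generated $T$-module. There are $T$-modules $M_1,M_2$ of finite length and a number $\kappa$ such that
$$\ell(H^0_\fom(M\otimes W))=\ell(M_1\otimes W)-\ell(M_2\otimes W)-\kappa\rk W$$
for every reflexive $T$-module $W$.
\end{lemma}
\proof
Write $M=T^a/N$, where $N$ is the image of a map $T^b\to T^a$ and has rank $k$ over $T$. Let $C\subseteq T^a$ be the reflexive hull of $N$, and let $NW$ be the image of $W^b\to W^a$. Then $H^0_\fom(M\otimes W)=C_W/NW$.

The map $T^b\to C$ is locally split surjective on $U$, and the inclusion $C\subseteq T^a$ splits over $Q(T)$. Hence we can choose parameters $x,y$ such that $x\cdot\mathrm{id}_C$ and $y\cdot\mathrm{id}_C$ factor through $T^b\to C$, and such that $x\cd\mathrm{id}_C$ extends to a map $\rho:T^a\to C$. The first property gives $(x,y)C_W\subseteq NW$. The long exact Koszul sequence then yields $H_1(x,y;NW)\cong C_W/NW$. Computing the multiplicity of $NW$ as a Koszul Euler characteristic, we get
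$$\ell(C_W/NW)=\ell(NW/(x,y)NW)-k\rk(W)\mult(x,y).$$

Suppose that $v=x^3v_1+y^2v_2\in C_W$ with $v_i\in W^a$. Then $xv=x^3\rho(v_1)+y^2\rho(v_2)$. Since $x,y$ is a regular sequence on $C_W$, it follows that $v\in(x^2,y^2)C_W\subseteq(x,y)NW$. Therefore $\ell(NW/(x,y)NW)=\ell(M_1\otimes W)-\ell(M_2\otimes W)$, where
$$M_1=T^a/\big((x,y)N+(x^3,y^2)T^a\big),\qquad M_2=T^a/\big(N+(x^3,y^2)T^a\big).$$
We take $\kappa=k\mult(x,y)$.
\qed

\medskip
We can now prove Theorem \ref{introlimit}, in a stronger form.

\begin{theorem}\label{limit}
Let $M$ be a finitely generated $R$-module. There is a real number $\ell^+(M)$ with the following property. For every $\eps>0$ there exists $T\in\cT$ such that
$$\Big|\frac{\ell(H^0_\fom(M\otimes_RW))}{\rk W}-\ell^+(M)\Big|\leq\eps$$
for all nonzero reflexive $T$-modules $W$, and in particular for all $W=T'$ with $T\subseteq T'\in\cT$.
\end{theorem}
\proof
By Lemma \ref{finitelength}, applied to $M\otimes\bar R$, it suffices to treat modules of finite length over $\bar R$. Fix a presentation of such a module with kernel $S$ of rank $r\geq1$. Over $T$ the same matrix has kernel $S_T$.

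By Theorem \ref{nearlyfree} we can choose $T$ with $r\mult(\fob(S_T))\leq\eps$. After an \'etale extension, Proposition \ref{estimate} places all the normalized lengths in one closed interval of length $\eps$. So the net indexed by $\cT$ is a Cauchy net, and its limit lies in the same interval.
\qed

\section{Comparison with the known multiplicities}\label{comparison}

The results of this section are not needed for the proof of the criterion. They identify the invariant which occurs in it.

\begin{proposition}\label{graded}
Let $R$ be a two-dimensional normal standard-graded domain over an algebraically closed field of characteristic zero, and let $I$ be a homogeneous $R_+$-primary ideal. Then $\ell^+(\hat R/I\hat R)$ equals the number \eqref{slopeformula}.
\end{proposition}
\proof
Lengths, ranks and determinant ideals are compatible with completion, so we work with graded modules. Let $Y=\Proj R$, let $S$ be the syzygy module of $f_1,\ldots,f_n$, and let $\shS$ be its sheaf on $Y$. It has rank $r=n-1$, and $\sum_j\nu_j=\sum_id_i$. Fix $0<\eps<1$. The constants implicit in $O(\eps)$ will depend only on $R$ and the $f_i$.

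We first approximate $\shS$ by a sum of line bundles. Let $\shS_k$ be the Harder-Narasimhan filtration, with slopes $\mu_k$, and let $\shQ=\shS/\shS_{k-1}$. On the bundle $\PP(\shQ)$ of rank one quotients let $\xi$ be the tautological class and $F$ the class of a fiber. In characteristic zero $\mu_{\max}(\Sym^m\shQ)=m\mu_k$, so $\xi-tF$ is not pseudoeffective for rational $t>\mu_k$.

By \cite[Theorem 0.2]{bdpp} and the Lefschetz principle, a class which is not pseudoeffective is negative on a covering family of curves. These curves dominate $Y$, as $\xi$ is relatively ample. Take a general point of $Y$, and for each $k$ take as many general points in the fiber of $\PP(\shQ)$ over it as the rank of $\shS_k/\shS_{k-1}$. They give $r$ independent linear forms on the fiber of $\shS$. A common cover of curves through these points yields a finite map $\pi:Y'\to Y$ of smooth curves and an injection $\pi^*\shS\to\bigoplus_j\shM_j$, where the line bundles $\shM_j$ satisfy
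$$\deg\shM_j<(-\nu_j+\eps/2)\,h\deg\pi .$$

Choose an integer $N>2/\eps$ and put $b_j=\lfloor N(-\nu_j+\eps)\rfloor$. After a further cover there is a line bundle $\shL$ with a nonzero section and with $\shL^N\cong\pi^*\shO(1)$. Each $\shL^{b_j}\otimes\shM_j^{-1}$ has positive degree. Some power of it has a nonzero section, and after extracting a root it has one itself. The determinant of the resulting injection $\pi^*\shS\to\bigoplus_j\shL^{b_j}$ is a section $\delta$ of $\shL^e$ with $0\leq e\leq r\eps N$. Using the adjugate map we obtain injections
\begin{equation}\label{sandwich}
\bigoplus_j\shL^{b_j-e}\longrightarrow\pi^*\shS\longrightarrow\bigoplus_j\shL^{b_j}
\end{equation}
whose composition is multiplication by $\delta$.

The ring $T=\bigoplus_{m\geq0}H^0(Y',\shL^m)$ is normal and finite over $R$, of rank $N\deg\pi$. By \eqref{sandwich} we have $\delta^r\in\fob(S_T)$. This ideal also contains a fixed power $z^{N_0}$ of a general linear form $z\in R$. Hence $\mult(\fob(S_T))\leq r(e/N)N_0h=O(\eps)$. By Proposition \ref{estimate}, every nonzero graded reflexive $T$-module computes $\ell^+(\hat R/I\hat R)$ up to $O(\eps)$.

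Let $\shW$ be a line bundle on $Y'$ with $H^0(\shW)=H^1(\shW)=0$, and take $W=\bigoplus_mH^0(\shW\otimes\shL^m)$. Put $l=\deg\shL$ and $m_+=\max(m,0)$. Since $\shL$ has a section, $\dim W_m=l\,m_+$. Also $\rk W=N^2l/h$. The syzygy sequence and \eqref{sandwich} give
$$\dim(W/IW)_m=l\Big(m_+-\sum_i(m-Nd_i)_++\sum_j(m-N\nu_j)_++N\cdot O(\eps)\Big).$$
For $m\geq\max_j(e-b_j)$ we have $H^1(\pi^*\shS\otimes\shW\otimes\shL^m)=0$ and so $(W/IW)_m=0$. Thus only the degrees $0\leq m\leq CN$ contribute, for a constant $C$ which we take larger than all $d_i$ and $\nu_j$. Summation gives
$$\frac{\ell(W/IW)}{\rk W}=\frac h2\Big(C^2-\sum_i(C-d_i)^2+\sum_j(C-\nu_j)^2\Big)+O(\eps).$$
The terms involving $C$ cancel, and we are left with \eqref{slopeformula}.
\qed

\medskip
For the other two comparisons we use a theorem of Hochster \cite{hochstercm}. Over a two-dimensional Cohen-Macaulay local ring, the Grothendieck group of modules of finite length and finite projective dimension is generated by the quotients by parameter ideals. This group coincides with the Grothendieck group of perfect complexes with homology of finite length \cite{rs}, which is therefore generated by Koszul complexes.

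\begin{lemma}\label{coefficients}
In the situation of Proposition \ref{estimate} let $B$ be a $T$-algebra. Let $\lambda$ be a function with values in $[0,\infty]$ on the $B$-modules annihilated by a power of $\fom$. Assume that $\lambda$ is additive and is the supremum of its values on finitely generated submodules. Assume also that for all parameters $x,y$ of $T$
$$\lambda(B/(x,y)B)=\mult(x,y),\qquad\lambda(H_i(x,y;B))=0\quad(i=1,2).$$
Then $\chi_0\leq\lambda(M\otimes B)\leq\chi_0+\mult(\fob(S))$.
\end{lemma}
\proof
Let $G'$ be a bounded complex of finite free $T$-modules with homology of finite length. It is a direct summand of its tensor product with a suitable Koszul complex, so the numbers $\lambda(H_i(G'\otimes B))$ are finite. Their alternating sum is additive in $G'$ and equals $\chi(G')/[T:R]$ for Koszul complexes. By Hochster's theorem it equals $\chi_0$ for the complex $G$ in \eqref{complex}.

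Call an $\fom$-torsion module null if $\lambda$ vanishes on its finitely generated submodules. The modules $H^0_\fom(B)$ and $H^1_\fom(B)$ are null, being direct limits of higher Koszul homology. Tensoring with the \v Cech complex shows that, modulo null modules,
$$H_i(G'\otimes B)\cong H_{i+2}(G'\otimes H^2_\fom(B)).$$
So $H_2(G\otimes B)$ and $H_3(G\otimes B)$ are null, and $H_1(G\otimes B)$ corresponds to the annihilator of $\fob'$ in $H^2_\fom(B)$. This annihilator is zero if $\fob'=T$. Otherwise it lies in the annihilator of $(\delta_1,\delta_2)$, which corresponds to $B/(\delta_1,\delta_2)B$ by the same formula for the Koszul complex. Hence $\lambda(H_1(G\otimes B))\leq\mult(\fob(S))$.
\qed

\begin{proposition}\label{frobenius}
Let $I\subset R$ be an $\fom$-primary ideal.
\begin{enumerate}
\item If $R$ has characteristic $p$, then $\ell^+(R/I)=\lim_q\ell(R/I^{[q]})/q^2$.
\item If $R$ has mixed characteristic and perfect residue field, then $\ell^+(R/I)$ is the perfectoid Hilbert-Kunz multiplicity of \cite{clmst}.
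\end{enumerate}
\end{proposition}
\proof
Choose $T$ as in the proof of Theorem \ref{limit}, so that $\ell^+(R/I)$ lies in $[\chi_0,\chi_0+\eps]$. It suffices to show that the other multiplicity lies in this interval too.

(i). Apply Lemma \ref{coefficients} to $B=T$, regarded as a $T$-algebra via the $q$-th power map, with $\lambda=\ell/(q^2[T:R])$. It follows that $\ell(T/I^{[q]}T)/(q^2[T:R])$ lies in the interval for every $q$. As $T$ has rank $[T:R]$, these numbers converge to the classical multiplicity of $I$.

(ii). The perfectoid multiplicity is $\lambda_\infty(R_{\rm perfd}/IR_{\rm perfd})$. Here the perfectoidization and the normalized length $\lambda_\infty$ are formed with respect to the tower of $p$-power roots of $p$ and $x$ over $P=W(k)[[x]]$. Take $B=T_{\rm perfd}$ and $\lambda=\lambda_\infty/[T:R]$.

The function $\lambda_\infty$ is additive. It assigns to the quotient of $B$ by a parameter ideal the Hilbert-Samuel multiplicity, and it vanishes on the higher Koszul homology. See \cite[Propositions 2.2.6 and 4.0.10, Corollaries 4.0.4 and 4.0.18]{clmst}, and \cite[Section 2]{dy} for the change of residue field. So Lemma \ref{coefficients} applies. Finally, the degree formula \cite[Proposition 3.1]{dy} states that $\lambda_\infty(B/IB)=[T:R]\,\lambda_\infty(R_{\rm perfd}/IR_{\rm perfd})$.
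\qed

\section{A Hilbert-Kunz criterion for solid closure}

Let $M$ be a finitely generated $R$-module with presentation matrix $D:R^b\to R^a$, and let $u\in M$ have the lift $\tilde u\in R^a$. The \emph{forcing algebra} of $u$ is
$$A=R[X_1,\ldots,X_b]/(DX-\tilde u).$$
The element $u$ belongs to the solid closure $0^\star_M$ if and only if $A$ is solid, and this holds if and only if $H^2_\fom(A)\neq0$ \cite[Section 5 and Corollary 2.4]{solid}. For a submodule $N\subseteq M$, the closure $N^\star_M$ is the preimage of $0^\star_{M/N}$.

For $T\in\cT$ let $J_T\subseteq T$ be the annihilator of $u\otimes1\in M\otimes T$. Let $S_T$ be the kernel of $(D,-\tilde u):T^{b+1}\to T^a$ and let $\sigma:S_T\to T$ be the last coordinate. Then $J_T=\sigma(S_T)$.

Condition (ii) below is a form of membership in the dagger closure. For graded rings its equivalence with (i) goes back to \cite{bs}.

\begin{proposition}\label{equivalence}
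The following are equivalent.
\begin{enumerate}
\item $u\in0^\star_M$.
\item All $J_T$ have finite colength, and $\inf_Tw(J_T)=0$ for every $w\in\Omega$.
\item $\lim_T\ell(T/J_T)/[T:R]=0$.
\end{enumerate}
\end{proposition}
\proof
(i) $\Rightarrow$ (ii). Choose an $R$-linear map $\varphi:A\to R$ with $\varphi(1)=c\neq0$, and extend it to $A\otimes Q(T)\to Q(T)$. The ring $A\otimes Q(T)$ is the coordinate ring of the affine subspace $\sigma=1$ of $S_T\otimes Q(T)$. Thus linear forms on $S_T$ define elements of this ring, and $\sigma$ defines the element $1$.

Let $\fop\subset T$ be a prime of height one. Then $(S_T)_\fop$ is a direct summand of $T_\fop^{b+1}$, so every linear form on it defines a $T_\fop$-linear combination of $1,X_1,\ldots,X_b$. Consequently $\varphi$ maps products of such forms into $T_\fop$. If $J_T\subseteq\fop$, then $\sigma$ is divisible by a uniformizer of $T_\fop$, and $c=\varphi(\sigma^n)\in\fop^nT_\fop$ for all $n$. This is impossible, so $J_T$ has finite colength. As $T$ is normal, we also see that $\varphi$ maps products of elements of $S_T^\vee$ into $T$.

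Now let $\delta=\psi(s_1,\ldots,s_r)$ be one of the generators of $\fob(S_T)$. By \eqref{cramer} we have $\delta\sigma=\sum_i\sigma(s_i)\tau_i$ with $\tau_i\in S_T^\vee$. Taking the $n$-th power and applying $\varphi$ gives $\delta^nc\in J_T^n$. Letting $n$ grow, we get $w(J_T)\leq w(\delta)$. Hence $w(J_T)\leq w(\fob(S_T))$, and Theorem \ref{nearlyfree} proves (ii).

(ii) $\Rightarrow$ (iii) follows from Lemma \ref{small} and $\ell(T/J_T)\leq[T:R]\mult(J_T)$.

(iii) $\Rightarrow$ (i). Suppose that $H^2_\fom(A)=0$, and let $x,y$ be parameters of $R$. The class of $1/xy$ vanishes, so there is an equation
$$(xy)^t=x^{t+1}\alpha+y^{t+1}\beta\qquad\text{in }A,$$
where $\alpha,\beta$ are polynomials in $X$ of degree at most some $n\geq1$.

Let $0\neq g\in J_T$, and choose $\xi\in T^b$ with $D\xi=g\tilde u$. Substituting $X=\xi/g$ and multiplying by $g^n$, we get $g^n(xy)^t\in(x^{t+1},y^{t+1})T$. Since $x,y$ is a regular sequence on $T$, this implies
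\begin{equation}\label{power}
g^n\in(x,y)T\qquad\text{for all }g\in J_T\text{ and all }T\in\cT .
\end{equation}

By (iii), $J_T$ has finite colength for large $T$, so $S_T$ has rank $r\geq1$ over $T$. After an \'etale extension choose $s_0,\ldots,s_r\in S_T$ as in Lemma \ref{reduction}. Put $g_i=\sigma(s_i)$ and $J'=(g_0,\ldots,g_r)$. Then
$$\ell(J_T/J')\leq r\,[T:R]\mult(\fob(S_T)).$$
The ring $T/(g_0^n,\ldots,g_r^n)$ has a filtration by $n^{r+1}$ quotients of $T/J'$, and it surjects onto $T/(x,y)T$ by \eqref{power}. Therefore
$$\frac{\ell(T/J_T)}{[T:R]}\geq\frac{\mult(x,y)}{n^{r+1}}-r\mult(\fob(S_T)).$$
The first term on the right is positive and independent of $T$, and the second tends to $0$ by Theorem \ref{nearlyfree}. This contradicts (iii).
\qed

\medskip
Theorem \ref{introcriterion} is the case $M=R$, $N=I$ of the following result.

\begin{theorem}\label{criterion}
Let $R$ be a two-dimensional complete local domain. Let $N\subseteq M$ be finitely generated $R$-modules and let $u\in M$. Then $u\in N^\star_M$ if and only if $u$ vanishes in $(M/N)\otimes_R\bar R_\fop$ for every prime $\fop\subset\bar R$ of height one and
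$$\ell^+(M/N)=\ell^+(M/(N+Ru)).$$
\end{theorem}
\proof
We may assume that $N=0$. The condition in codimension one says that $J_{\bar R}$ has finite colength, so it is necessary by Proposition \ref{equivalence}. Suppose that it holds. Then $u\otimes1$ generates a submodule of $M\otimes T$ of finite length, and we have exact sequences
$$0\longrightarrow T/J_T\longrightarrow H^0_\fom(M\otimes T)\longrightarrow H^0_\fom((M/Ru)\otimes T)\longrightarrow0 .$$
By Theorem \ref{limit},
$$\ell^+(M)-\ell^+(M/Ru)=\lim_T\frac{\ell(T/J_T)}{[T:R]}\,.$$
The result follows from Proposition \ref{equivalence}.
\qed

\medskip
Now let $(R,\fom)$ be any formally equidimensional Noetherian local ring of dimension two. For an $\fom$-primary ideal $I$ we put
$$e_{HK}(I)=\sum_\fop\operatorname{length}(\hat R_\fop)\cdot e_{HK}\big(I(\hat R/\fop)\big),$$
where $\fop$ runs through the minimal primes of $\hat R$.

\begin{corollary}\label{general}
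In this situation $f\in I^\star$ if and only if $e_{HK}(I)=e_{HK}((I,f))$.
\end{corollary}
\proof
By definition, solid closure is tested in the domains $\hat R/\fop$, which all have dimension two. No summand increases when $I$ is replaced by $(I,f)$. So the sums agree if and only if all the summands agree, and Theorem \ref{criterion} applies.
\qed

\section{An obstruction in higher dimension}\label{higher}

Fix a prime number $p$ and an integer $d\geq4$. For $n\geq1$ consider the $d$-dimensional regular local ring
$$R_n=\ZZ_p[p^{1/n}][[x_1,\ldots,x_{d-1}]],$$
and put $f=x_1^2x_2^2x_3^2$. We carry out Roberts's computation \cite{roberts} while keeping track of the denominators.

\begin{lemma}\label{almostsolid}
For every $n$ we have $p^{1/n}f\in(x_1^3,x_2^3,x_3^3)^\star$ in $R_n$.
\end{lemma}
\proof
On $\PP^2_\ZZ$ let $\shS$ be the kernel of $(x_1^3,x_2^3,x_3^3):\shO(3)^3\to\shO(6)$, and let $\shS'$ be the kernel of $(x_1^3,x_2^3,x_3^3,-f):\shO(3)^3\oplus\shO\to\shO(6)$. Then $\shS'$ is an extension of $\shO$ by $\shS$. The Koszul resolution $0\to\shO(-3)\to\shO^3\to\shS\to0$ gives exact sequences
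$$0\to\Sym^{j-1}(\shO^3)(-2)\to\Sym^j(\shO^3)(1)\to(\Sym^j\shS)(1)\to0 .$$
Hence $H^1((\Sym^j\shS)(1))=0$ for all $j\geq1$. The kernel of $\Sym^N\shS'\to\shO$ is filtered by the bundles $\Sym^j\shS$ with $1\leq j\leq N$. So the section $x_1$ of $\shO(1)$ lifts to $(\Sym^N\shS')(1)$.

Let $e_1,e_2,e_3,e_0$ correspond to the summands of $\shO(3)^3\oplus\shO$. The lift has the form
$$F=\sum_{|\alpha|\leq N}a_\alpha\,e_0^{N-|\alpha|}e_1^{\alpha_1}e_2^{\alpha_2}e_3^{\alpha_3},$$
where $a_\alpha\in\ZZ[x_1,x_2,x_3]$ is homogeneous of degree $3|\alpha|+1$ and $a_0=x_1$. It is annihilated by the derivation $\sum_ix_i^3\,\partial/\partial e_i-f\,\partial/\partial e_0$. Put $m_\alpha=a_\alpha\,\alpha!\,(N-|\alpha|)!/N!$, and let $1_i$ be the $i$-th unit vector. Comparing coefficients gives
\begin{equation}\label{moments}
\sum_{i=1}^3x_i^3\,m_{\alpha+1_i}=f\,m_\alpha\qquad\text{for }|\alpha|<N .
\end{equation}

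Take $N=p^k-1$. Then all $\binom Nj$ are prime to $p$. For $\alpha\neq0$ the number $|\alpha|!/\alpha!$ is a product of two binomial coefficients, so its $p$-adic valuation is at most $2\log_p|\alpha|$. Hence there is an integer $c$, independent of $k$ and $\alpha$, such that the forms $p^{c+|\alpha|/n}m_\alpha$ have coefficients in the compact ring $\ZZ_p[p^{1/n}]$.

Their degrees do not depend on $k$. Along a subsequence of the $k$ they therefore converge, for every $\alpha$, to forms $m'_\alpha$. By \eqref{moments}, the $R_n$-linear map $X^\alpha\mapsto m'_\alpha$ is well defined on
$$R_n[X_1,X_2,X_3]\big/\Big(\sum_ix_i^3X_i-p^{1/n}f\Big).$$
It sends $1$ to $p^cx_1\neq0$, so this algebra is solid.
\qed

\begin{theorem}\label{obstruction}
There is no real-valued function $e$ on the ideals of finite colength in the rings $R_n$, $n\geq1$, which has all of the following properties.
\begin{enumerate}
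\item $e(IR_n)=n\,e(I)$ for ideals $I\subset R_1$.
\item There is a constant $C$ such that $|e(I)-e(J)|\leq C$ whenever $I\subset J\subseteq R_n$ and $J/I$ has length one.
\item $e(I)=e((I,g))$ if and only if $g\in I^\star$.
\end{enumerate}
\end{theorem}
\proof
Let $I=(p,x_1^3,x_2^3,x_3^3,x_4,\ldots,x_{d-1})\subset R_1$. We first show that $f\notin I^\star$. Otherwise the forcing algebra admits a nonzero linear map to $R_1$. After division by a power of $p$, this map is nonzero modulo $p$. Then $f$ lies in the solid closure of the image of $I$ in the regular ring $R_1/(p)$. In that ring solid closure is tight closure \cite[Theorem 8.6]{solid}, so all ideals are closed. This is a contradiction, since $f\notin I$.

Put $I_n=IR_n+(p^{1/n}f)$. By Lemma \ref{almostsolid} and (iii) we have $e(I_n)=e(IR_n)$. The module $(I_n,f)/I_n$ has length one, and $(I_n,f)=(I,f)R_n$. So (i) and (ii) give
$$n\,|e(I)-e((I,f))|=|e(I_n)-e((I_n,f))|\leq C$$
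for all $n$. Hence $e(I)=e((I,f))$, which contradicts (iii).
\qed

\end{document}
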